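\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Infinitely many control sets]{Locally generic coexistence of infinitely many control sets\\ and structural instability of control systems}
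\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we show that a generic control system on a compact manifold need not have finitely many control sets. On every closed manifold of dimension at least six we construct an open set of control-affine systems in which a $C^r$-generic system, $2\le r\le\infty$, has infinitely many control sets with nonempty interior. The control range is any compact set with a corner, so the result covers single-input systems with bounded control and finite families of vector fields. We also prove that no system in this open set is structurally stable, even if only the regions of complete controllability are taken into account. Therefore Davydov's finiteness and stability theorems for generic control systems on surfaces do not extend to all dimensions.
\end{abstract}

\keywords{Control sets, nonlocal transitivity zones, generic properties, structural stability, Newhouse phenomenon, geometric control theory. {\em MR Subject Classification:} 93B03 (93B05, 37C20, 37C29).}

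\maketitle

\section{Introduction}

In this paper we study the number and the stability of the regions of complete controllability of a control-affine system
\begin{equation}\label{sys}
\dot q=X_0(q)+\sum_{j=1}^m u_jX_j(q),\qquad q\in M,\quad u\in U .
\end{equation}
Here $M$ is a closed manifold of dimension $n$ and $U\subset\R^m$ is compact. Call two states equivalent if each can be steered to the other. The nonempty interiors of the equivalence classes are the \emph{nonlocal transitivity zones} of the system, or \emph{zones} for short. The analogous notion based on approximate controllability is that of a \emph{control set} \cite{CK93,CK00}. These sets play for \eqref{sys} the role of the basic sets of a flow, and a global description of the system starts from the list of them and from the order in which they can be visited.

On closed orientable surfaces such a description is generically finite and stable. Davydov proved that a generic smooth system has finitely many zones and is structurally stable \cite{Da92,Da94}; see also the survey \cite{DZ}. Individual systems with infinitely many zones are easy to write down, even on the circle, by using vector fields with infinitely many zeros, but such examples are destroyed by perturbation. The problem we consider is whether finiteness and stability of the zones are generic properties in every dimension. To our knowledge it has not been decided before.

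The main goal of this paper is to show that both properties fail. Let $n\ge6$ and let $U$ have a corner, as any nontrivial interval, polytope or finite set does. We construct a nonempty $C^2$-open set $\mU$ of systems \eqref{sys} such that, for every $2\le r\le\infty$, a $C^r$-generic system in $\mU$ has infinitely many zones, lying in distinct control sets (Theorem \ref{main}). Moreover, the zones of every $C^r$ system in $\mU$ are unstable under $C^r$-small perturbations (Theorem \ref{unst}). In particular this holds for pairs of vector fields and for systems with one bounded input. We do not settle the dimensions $3,4,5$, nor the case of a smooth strictly convex $U$ with $m\ge2$.

For systems without control the corresponding facts are classical. Smale showed that structurally stable systems are not dense \cite{Sm}, and Newhouse found open sets of diffeomorphisms in which infinitely many sinks generically coexist \cite{Ne}. These results do not carry over to \eqref{sys}, because a control of fixed size can drive the state out of a small basin and so join different recurrent sets. In fact the direct analogue of Newhouse's theorem is false. Generic smooth systems satisfy the Lie algebra rank condition, by a theorem of Lobry \cite{Lo}, and under this condition there are only finitely many \emph{invariant} control sets \cite[Chapter 3]{CK00}. Ara\'ujo proved a related finiteness theorem for random perturbations of maps \cite{Ar}. On the side of stability, Sussmann showed that complete controllability survives small perturbations \cite{Su}.

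The control sets that we construct can be left, but a trajectory that leaves one of them cannot reach any of the others. The drift $X_0$ has a return map with five hyperbolic branches and one folding branch. The fold sends an unstable plane into the region above a paraboloid. We use the corner of $U$ to make every control action increase two coordinates, a stable one and an unstable one. As a result, all the controlled trajectories with a given past emerge from the fold above the same paraboloid, up to a very small error. If the vertex is suitably placed, they must repeat their itinerary or be lost for good. This isolation estimate, which is uniform in the length of the itinerary for controls of fixed size, is the new ingredient of the proof.

The other ingredients are known. To place the vertex robustly we use a blender, a device due to Bonatti and D\'\i az \cite{BD96,BD12}, and we let it act on tangent planes, as Barrientos and Raibekas did to obtain tangencies of higher codimension \cite{BR}. The long passage near a strongly dissipative saddle and the final Baire argument follow Newhouse \cite{Ne}. The persistence of each zone rests on Sussmann's notion of normal reachability \cite{Su}. We prove all these tools in the form that we need.

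Section 2 introduces a model for the return map and constructs almost closed orbits through the vertex of the fold. In Section 3 we prove the isolation estimate. In Section 4 we realize the model by control systems, prove the coexistence theorem and give some examples. Section 5 deals with instability, and ends with an appendix on the extension of the model to a diffeomorphism.

\section{A model return map, invariant graphs, and robust tangencies}

This section contains the definitions and the preliminary results on the return map.

\subsection{The model and its chains}
Fix $n\ge6$ and let $E=\R^{n-1}$, with coordinates
\[
z=(x,y),\qquad x=(p,s)\in\R^2\times\R^{n-5},\qquad y=(y_1,y_2)\in\R^2 .
\]
Superscripts such as $e^x$, $e^{y_2}$ denote components of a vector or of a map. We write $\bv$ for the unit vector of the $y_2$-axis and $|z|_h=|(x,y_1)|$. The function
\[
\psi(x)=p_1-|(p_2,s)|
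\]
is positively homogeneous, superadditive and $2$-Lipschitz. We fix the constants
\[
\sigma=100,\quad \tau=4\sigma^2,\quad \rho=\frac1{4\tau},\quad K=\frac\tau\rho,\qquad
c_i=10\,i,\quad \sigma_i=(-1)^i\sigma\quad(0\le i\le5).
\]
Let $A=\diag(3/4,2/3)$, $\rho_0=\rho$, $\rho_1=\dots=\rho_4=1$, $a_0=0$, and let $a_1,\dots,a_4$ be the four vectors $(\pm\frac12,\pm\frac12)$. The model consists of the six maps
\begin{equation}\label{model}
\begin{aligned}
g_i(p;s;y)&=\big(\rho_iAp+a_i;\ 0;\ \sigma_i(y_1-c_i),\ \tau y_2\big),\qquad 0\le i\le4,\\
g_5(p;s;y)&=\big(-\rho y_2,\ \rho p_2;\ 0;\ \hat y_1+p_2,\ p_1+|\hat y|^2\big),
\end{aligned}
\end{equation}
where $\hat y=(\hat y_1,\hat y_2)=(\sigma_5(y_1-c_5),y_2)$. The map $g_i$ will be used on the box
\[
R_i=\{|p|_\infty\le3,\ |s|\le1,\ |y_1-c_i|\le1,\ |y_2|\le3\}.
\]
We set $R=R_0\cup\dots\cup R_5$. The coordinates $y_1$ of points in different boxes differ by at least $8$.

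Throughout Sections 2 and 3, $C$ denotes various constants depending only on $n$, $O(t)$ is a quantity of norm at most $Ct$, and $\delta>0$ is sufficiently small, depending only on $n$. The effect of the controls will be represented by the compact sets
\begin{equation}\label{cones}
\begin{aligned}
\mC_5&=\{e\in E:\ |e|\le\delta,\ |e|\le Ke^{y_2}\},\\
\mC_i&=\{e\in\mC_5:\ |e|\le K\psi(e^x)\},\qquad 0\le i\le4 .
\end{aligned}
\end{equation}
Each is the intersection of a ball with a closed convex cone.

\begin{defn}[Chains and isolated words]
A \emph{$\delta$-family} is a collection of $C^2$ maps $f_0,\dots,f_5:E\to E$ such that $f_i-g_i$ and its first two derivatives are bounded by $\delta$ on $E$. A \emph{chain} with \emph{itinerary} $i_0i_1\dots$ is a finite or infinite sequence of points $z_k\in R_{i_k}$ such that
\[
z_{k+1}-f_{i_k}(z_k)\in\mC_{i_k}.
\]
Let $W=w5$, where $w$ is a word in the letters $0,\dots,4$. We say that $W$ is \emph{isolated} if every itinerary of a chain that begins with $W$ and has at most $2|W|$ letters is an initial part of $WW$.
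\end{defn}

\begin{rem}\label{open}
If $W$ is isolated, an infinite chain whose itinerary begins with $W$ has itinerary $WWW\dots$. Isolation means that finitely many itineraries are not realized. Since $R_i$ and $\mC_i$ are compact, it is preserved by $C^0$-small changes of the maps $f_i|_{R_i}$.
\end{rem}

From now until the end of Section 3 a $\delta$-family is fixed.

\subsection{Leaves, Lipschitz graphs and covectors}
The next two lemmas are versions of Hadamard's graph transform. A \emph{leaf} is the graph $\{x=\gamma(y)\}$ of a $C^2$ map $\gamma:\R^2\to\R^{n-3}$ with $\|D\gamma\|,\|D^2\gamma\|\le C_0\delta$, where $C_0$ is chosen below. We identify the leaf with $\gamma$ and put
\[
d_\gamma(z)=x-\gamma(y),\qquad \hat Ax=(Ap,0).
\]

\begin{lem}\label{leaf}
For a suitable $C_0=C_0(n)$, each $f_i$ with $i\le4$ maps any leaf $\gamma$ bijectively onto a leaf $\gamma'$. For all $z,e\in E$,
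\begin{equation}\label{dist}
d_{\gamma'}(f_i(z)+e)=\rho_i\hat A\,d_\gamma(z)+e^x+O\big(\delta|d_\gamma(z)|+\delta|e|\big).
\end{equation}
In particular $\sup|\gamma'-\tilde\gamma'|\le\frac45\sup|\gamma-\tilde\gamma|$ for any two leaves.
\end{lem}
\noindent{\bf Proof.}
Suppose $C_0\delta\le1$. The map $y\mapsto f_i^y(\gamma(y),y)$ differs by $O(\delta)$ in $C^2$ from an affine map with linear part $\diag(\sigma_i,\tau)$. It is therefore a diffeomorphism of $\R^2$, and its inverse $\upsilon$ satisfies $\|D\upsilon\|\le2/\sigma$ and $\|D^2\upsilon\|\le C\delta$. The image of $\gamma$ is the graph of $\gamma'=f_i^x(\gamma\circ\upsilon,\upsilon)$. The chain rule gives $\|D^j\gamma'\|\le\frac12\|D^j\gamma\|+C\delta$ for $j=1,2$, with $C$ independent of $C_0$. We take $C_0=2C$.

Let $\bar z=(\gamma(y),y)$ and $d=d_\gamma(z)$. Then $f_i(z)-f_i(\bar z)=(\rho_i\hat Ad,0)+O(\delta|d|)$. Since $d_{\gamma'}(f_i(\bar z))=0$ and $\gamma'$ is $C_0\delta$-Lipschitz, \eqref{dist} follows. The last assertion is the case $z\in\tilde\gamma$, $e=0$. \qed

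\medskip
We call a map \emph{small} if it is bounded by $C\delta$ and is $C\delta$-Lipschitz.

\begin{lem}\label{graph}
Let $B\subset\R^j$ and let $\Phi:B\times\R^k\to B\times\R^k$ have the form
\[
\Phi(a,b)=(La,\ Qb+c)+r(a,b),\qquad \|L\|\le1/\sigma,\quad\|Q^{-1}\|\le3/2,
\]
with $L,Q$ linear and $r$ small. If $S:B\to\R^k$ and $\Lip S\le1$, then the preimage of the graph of $S$ is the graph of a map $S':B\to\R^k$ with $\Lip S'\le\frac12\Lip S+C\delta$.
\end{lem}
\noindent{\bf Proof.}
The point $\Phi(a,b)$ is on the graph of $S$ if and only if
\begin{equation}\label{fix}
b=Q^{-1}\big(S(La+r^a(a,b))-c-r^b(a,b)\big).
\end{equation}
The right-hand side has Lipschitz constant $C\delta$ in $b$ and $\frac14\Lip S+C\delta$ in $a$. The contraction principle gives the conclusion. \qed

\medskip
A covector $\ell\in E^*$ is \emph{normalized} if $\ell(\bv)=1$ and $|\ell-dy_2|\le1$. For $i\le4$, the \emph{pull-back} to $z$ of a normalized covector $\ell'$ at $f_i(z)$ is the covector $\ell$ defined by
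\begin{equation}\label{pull}
\ell'\circ Df_i(z)=\tau'\ell,\qquad \tau'=\ell'(Df_i(z)\bv)=\tau+O(\delta).
\end{equation}
It equals $dy_2+\tau^{-1}(\ell'-dy_2)\circ Dg_i$ plus a small function of $(z,\ell')$. Hence $\ell$ is normalized, and it is $\frac12$-Lipschitz in $\ell'$ and $C\delta$-Lipschitz in $z$. All the iterated pull-backs of $dy_2$ are equal to $dy_2+O(\delta)$.

\begin{lem}\label{stable}
There are a map $\omega:\R^{n-3}\to\R^2$ and normalized covectors $\ell^s(x)$, $x\in\R^{n-3}$, such that $\omega$ and $\ell^s-dy_2$ are small and the following holds. Fix $x$, and let $z^\nu=(x,y^\nu)$ be points such that the iterates $f_0^\nu(z^\nu)$ remain bounded as $\nu\to\infty$. Let $\ell^\nu$ be the iterated pull-back to $z^\nu$ of any normalized covector at $f_0^\nu(z^\nu)$. Then $y^\nu\to\omega(x)$ and $\ell^\nu\to\ell^s(x)$.
\end{lem}
\noindent{\bf Proof.}
Apply Lemma \ref{graph} to $\Phi=f_0$, $a=x$, $b=y$. Here $c=0$ and $\|Q^{-1}\|=1/\sigma$. By \eqref{fix}, for a suitable $C$ the operator $S\mapsto S'$ preserves the class of maps with $\sup|S|\le C\delta$ and $\Lip S\le C\delta$, and it contracts the uniform distance. Let $\omega$ be its fixed point. The graph of $\omega$ is forward invariant, and on it $f_0$ contracts the distance between $x$-coordinates.

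Define $\ell^s(x)$ as the limit, for $\nu\to\infty$, of the pull-backs of $dy_2$ along $\nu$ steps of the orbit of $(x,\omega(x))$. The Lipschitz properties of \eqref{pull} show that the limit exists and, by summing a geometric series, that $\ell^s-dy_2$ is small.

Comparing the images of $(x,y)$ and $(x,\omega(x))$, we see that $f_0$ at least doubles $|y-\omega(x)|$. Thus $y^\nu\to\omega(x)$. For fixed $j$ the first $j$ iterates of $z^\nu$ converge to those of $(x,\omega(x))$, so $\limsup_\nu|\ell^\nu-\ell^s(x)|\le2^{1-j}$. As $j$ is arbitrary, $\ell^\nu\to\ell^s(x)$. \qed

\subsection{Almost closed orbits through the vertex of the fold}

\begin{defn}[Segments]\label{seg}
Let $w=i_0\dots i_{N-1}$ be a word in the letters $0,\dots,4$, and set $i_N=5$. A \emph{segment} for $w$ is a sequence $z_k^*=(x_k^*,y_k^*)\in\inte R_{i_k}$, $0\le k\le N$, with $z^*_{k+1}=f_{i_k}(z_k^*)$. Its leaves $\gamma_0,\dots,\gamma_N$ are the constant leaf $\gamma_0=x_0^*$ and its successive images. Its covectors $\ell_N,\dots,\ell_0$ are $\ell_N=dy_2$ and its successive pull-backs along the segment. Its \emph{height function} is
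\[
h(y)=\ell_0\big(f_5(\gamma_N(y),y)\big).
\]
\end{defn}

The only nonlinear term of $g_5$ is $|\hat y|^2$. Hence, in the coordinates $\hat y$,
\begin{equation}\label{hess}
D^2h=2I+O(\delta).
\end{equation}

\begin{prop}\label{almost}
For every $\eps>0$ there is a word $w'$ in the letters $1,\dots,4$ such that, for all large $\nu$, the word $0^\nu w'$ has a segment satisfying
\[
|f_5(z_N^*)-z_0^*|+|Dh(y_N^*)|<\eps .
\]
\end{prop}
\noindent{\bf Proof.}
\emph{Step 1: the tangency conditions.} We represent the plane $\{(J\eta,\eta):\eta\in\R^2\}$ by the $(n-3)\times2$ matrix $J$. We split the variables $(z,J)$ into $a=(s,J)$ and $b=(p,y)$, and let $B$ be the Euclidean ball $\{|a|\le1/100\}$. Consider the four equations
\begin{equation}\label{tang}
f_5^y(z)=\omega(f_5^x(z)),\qquad \ell^s(f_5^x(z))\circ Df_5(z)\circ\binom JI=0 .
\end{equation}
Let $a\in B$ and $|b-b_0|\le1$, where $b_0=(0,0,c_5,0)$. Up to small functions of $(a,b)$ these equations read
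\[
\hat y_1+p_2=0,\qquad p_1+|\hat y|^2=0,\qquad J_{11}+2\sigma_5\hat y_1=0,\qquad J_{12}+2y_2=0 .
\]
Solving the last two for $\hat y$ and substituting in the first two, we rewrite \eqref{tang} as $b=S^0(a)+r(a,b)$. Here $r$ is small and $S^0$ is the solution of the displayed system, which satisfies $S^0(0)=b_0$ and $\Lip S^0\le2/3$ on $B$. By the contraction principle, \eqref{tang} holds on the graph of a map $S_0:B\to\R^4$ with $\Lip S_0\le1$ and $|S_0-b_0|\le1/100$.

\emph{Step 2: the blender.} For $1\le i\le4$ let $\Phi_i(z,J)=(f_i(z),J')$, where $Df_i(z)$ carries the plane $J$ to the plane $J'$. Up to a small function, $J'=\hat AJ\diag(\sigma_i,\tau)^{-1}$. So $\Phi_i$ maps $B\times\R^4$ into itself and satisfies the assumptions of Lemma \ref{graph}, with $Q=\diag(A,\sigma_i,\tau)$.

We define inductively maps $S_k:B\to\R^4$ with $\Lip S_k\le1$ and $|S_k^p|_\infty\le1$. Given $S_k$, choose $j_{k+1}=i\in\{1,\dots,4\}$ such that $|S_k^p(0)-a_i|_\infty\le\frac12$. Let the graph of $S_{k+1}$ be the preimage of the graph of $S_k$ under $\Phi_i$. Then $\Lip S_{k+1}\le1$, and \eqref{fix} gives
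\[
|S_{k+1}^p|_\infty\le\tfrac32\big(\tfrac12+\tfrac1{100}\big)+C\delta<1 .
\]

Fix $k$ and let $w'=j_k\dots j_1$. Apply $\Phi_{j_k},\dots,\Phi_{j_1}$, in this order, to the point of the graph of $S_k$ with $a=0$. We obtain a point $(\tilde z,\tilde J)$ of the graph of $S_0$, hence a solution of \eqref{tang}. Write $\tilde z=(\tilde x,\tilde y)$. The image $\tilde\gamma$ of the constant leaf $(S_k^p(0),0)$ under $f_{j_1}\circ\dots\circ f_{j_k}$ satisfies $\tilde\gamma(\tilde y)=\tilde x$ and $D\tilde\gamma(\tilde y)=\tilde J$.

\emph{Step 3: the segment.} Put $x_0^*=f_5^x(\tilde z)$, so that $|x_0^*|<1$, and $N=\nu+k$. Let $\gamma_0,\dots,\gamma_N$ be the images of the constant leaf $x_0^*$ along the word $0^\nu w'=i_0\dots i_{N-1}$. Let $z_N^*=(\gamma_N(\tilde y),\tilde y)$, and let $z_j^*\in\gamma_j$ be its preimages. The inequalities $|p|_\infty<3$, $|s|<1$ propagate forward from $z_0^*$. Moreover, if $z_{j+1}^*$ satisfies $|y_1|\le51$ and $|y_2|\le3$, then $z_j^*$ satisfies $|y_1-c_{i_j}|<1$ and $|y_2|<3$. Therefore $(z_j^*)$ is a segment.

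The leaves $\gamma_\nu$ are bounded uniformly in $\nu$, so $\sup|\gamma_N-\tilde\gamma|\le C(4/5)^k$ by Lemma \ref{leaf}. The second derivatives of both leaves are bounded on $\R^2$, and interpolation gives
\[
|z_N^*-\tilde z|+|D\gamma_N(\tilde y)-\tilde J|\le C(4/5)^{k/2}.
\]
By Lemma \ref{stable} and \eqref{tang}, as $\nu\to\infty$ we have $z_0^*\to(x_0^*,\omega(x_0^*))=f_5(\tilde z)$ and $\ell_0\to\ell^s(x_0^*)$. Using the second equation in \eqref{tang} we conclude that
\[
\limsup_{\nu\to\infty}\big(|f_5(z_N^*)-z_0^*|+|Dh(y_N^*)|\big)\le C(4/5)^{k/2}.
\]
It remains to take $k$ large. \qed

\section{Sufficient conditions for the isolation of an itinerary}

We now show that a segment which closes up at the minimum of its height function determines the future of all the chains that have followed it once. The size $\delta$ of the admissible errors does not depend on the word.

\begin{thm}[Isolation]\label{isol}
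There is $C_1=C_1(n)$ with the following property. Let $w$ be a word of length $N$ in the letters $0,\dots,4$, containing $\nu$ zeros, with
\begin{equation}\label{dissip}
C_1(2\tau)^N\rho^\nu\le1 .
\end{equation}
Assume that $w$ has a segment such that, for some $\mu\ge0$,
\begin{equation}\label{crit}
f_5(z_N^*)=z_0^*+\mu\bv,\qquad Dh(y_N^*)=0 .
\end{equation}
Then $W=w5$ is isolated. If in addition $\mu\ge2^{3-N}$, then no chain has itinerary $WW$.
\end{thm}

\begin{rem}\label{large}
Since $2\tau\rho=\frac12$, condition \eqref{dissip} holds for $w=0^\nu w'$ when $w'$ is fixed and $\nu$ is large.
\end{rem}

\noindent{\bf Proof of Theorem \ref{isol}.}
Consider a chain $z_0,\dots,z_N,z_0',\dots,z_j'$, with $0\le j\le N$, whose first $N+1$ points have itinerary $W$. We must show that $z_k'\in R_{i_k}$ for $k\le j$.

\emph{Step 1: before the fold.} Let $k<N$ and $i=i_k$. Write $d=d_{\gamma_k}(z_k)$, $d'=d_{\gamma_{k+1}}(z_{k+1})$ and $e=z_{k+1}-f_i(z_k)$. Split $d=(d_1,d^\perp)$, where $d_1$ is the component along $p_1$. Then
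\[
\psi(\hat Ad)\ge\tfrac34\psi(d)+\tfrac1{12}|d^\perp|,\qquad |d|\le|\psi(d)|+2|d^\perp|,\qquad \psi(e^x)\ge|e|/K .
\]
By \eqref{dist} and the superadditivity of $\psi$, for small $\delta$ we get
\[
\psi(d')\ge\tfrac34\rho_i\psi(d)-C\delta|\psi(d)|,\qquad |d'|\le\tfrac45\rho_i|d|+2\delta .
\]
Thus the negative part of $\psi(d')$ is at most $\rho_i$ times that of $\psi(d)$. Also $|d_{\gamma_0}(z_0)|\le C$. From now on let $d=d_{\gamma_N}(z_N)$ and $r_0=C_1\rho^\nu$. If $C_1$ is large, then $\psi(d)\ge-r_0/2$ and, by \eqref{dissip}, $|d|\le C\rho^\nu+10\delta\le1/6$. The first inequality gives $|d^\perp|\le d_1+r_0/2$ and $|d_1|\le d_1+r_0$. Therefore
\begin{equation}\label{before}
d_1\ge\tfrac12|d|-r_0,\qquad |d|\le\tfrac16 .
\end{equation}

\emph{Step 2: through the fold.} Write $z_N=(\gamma_N(y)+d,y)$ and $z_0'=f_5(z_N)+e$ with $e\in\mC_5$. Set $\Delta=z_0'-f_5(z_N^*)$, and let $\xi$ be the distance between $y$ and $y_N^*$ in the coordinates $\hat y$. By \eqref{hess} and \eqref{crit} we have $h(y)-h(y_N^*)\ge\frac34\xi^2$. Since $\ell_0=dy_2+O(\delta)$, \eqref{before} gives
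\[
\ell_0(\Delta)=h(y)-h(y_N^*)+d_1+O(\delta|d|)+\ell_0(e)\ge\tfrac34\xi^2+\tfrac14|d|+\frac{|e|}{2K}-r_0 .
\]
On the other hand $|\Delta|_h\le\sqrt2\,\xi+2|d|+|e|$ by \eqref{model}, and so
\[
\tfrac18|\Delta|_h^2\le\tfrac34\xi^2+\tfrac32|d|^2+\tfrac38|e|^2\le\ell_0(\Delta)+r_0 .
\]
For $k\le j$ we define
\[
\Delta_k=z_k'-z_k^*,\qquad r_k=(2\tau)^kr_0,\qquad m_k=\ell_k(\Delta_k)+r_k .
\]
Note that $r_k\le1$ by \eqref{dissip}. Since $\Delta_0=\Delta+\mu\bv$, we have proved that
\begin{equation}\label{start}
m_0\ge\tfrac18|\Delta_0|_h^2+\mu .
\end{equation}

\emph{Step 3: after the fold.} Both $z_k'$ and $z_k^*$ belong to $R$. Hence $\ell_k(\Delta_k)\le6+C\delta$ and
\begin{equation}\label{eight}
m_k<8\qquad(0\le k\le j).
\end{equation}
We prove by induction that
\begin{equation}\label{parab}
m_k\ge\tfrac18|\Delta_k|_h^2\qquad(0\le k\le j).
\end{equation}
Together with \eqref{eight}, this inequality gives $|\Delta_k|_h<8$, and therefore $z_k'\in R_{i_k}$.

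Assume \eqref{parab} for some $k<j$. Then $z'_{k+1}=f_{i_k}(z_k')+e$ with $e\in\mC_{i_k}$ and $i_k\le4$, so
\[
\Delta_{k+1}=Df_{i_k}(z_k^*)\Delta_k+O(\delta|\Delta_k|^2)+e .
\]
As $|\ell_k(\Delta_k)|\le m_k+r_k\le9$, we have
\[
|\Delta_k|^2\le C\big(|\Delta_k|_h^2+\ell_k(\Delta_k)^2\big)\le C(m_k+r_k).
\]
We apply $\ell_{k+1}$ and use \eqref{pull} to obtain
\begin{equation}\label{grow}
\begin{aligned}
m_{k+1}&\ge\tau(m_k-r_k)-C\delta(m_k+r_k)+\frac{|e|}{2K}+2\tau r_k\\
&=(\tau-C\delta)(m_k+r_k)+\frac{|e|}{2K}.
\end{aligned}
\end{equation}
Furthermore $|\Delta_{k+1}|_h\le\sigma|\Delta_k|_h+\delta|\Delta_k|+|e|$, whence
\[
\tfrac18|\Delta_{k+1}|_h^2\le3\sigma^2m_k+C\delta^2(m_k+r_k)+|e|^2 .
\]
Since $\tau=4\sigma^2$ and $|e|\le\delta$, this is at most the right-hand side of \eqref{grow}. The induction is complete, and $W$ is isolated.

Finally, \eqref{start} and \eqref{grow} give $m_k\ge2^k\mu$. If $\mu\ge2^{3-N}$, then $j=N$ contradicts \eqref{eight}. \qed

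\section{Control systems with infinitely many control sets}

\subsection{Setting and main result}
Let $M$ be a closed smooth manifold of dimension $n\ge6$, and let $U\subset\R^m$ be a compact set with at least two points. We assume that $U$ has a \emph{corner}: there are $\bar u\in U$ and $\beta\in\R^m$ such that
\begin{equation}\label{corner}
\beta\cdot(u-\bar u)\ge|u-\bar u|\qquad\text{for all }u\in U .
\end{equation}
For $2\le r\le\infty$ let $\mS^r$ be the Baire space of tuples $\bX=(X_0,\dots,X_m)$ of $C^r$ vector fields on $M$, with the $C^r$ topology. We identify $\bX$ with the system \eqref{sys}. As admissible controls one can take either all the measurable or all the piecewise constant $U$-valued functions; the proofs are the same. We denote by $\mO(q)$ the set of points reachable from $q$ in nonnegative time.

\begin{defn}[Zones and control sets]
A \emph{zone} is the interior, when nonempty, of a class of the equivalence relation ``$q'\in\mO(q)$ and $q\in\mO(q')$''. A \emph{control set} is a maximal set $D\subset M$ such that, for each $q\in D$, we have $D\subset\overline{\mO(q)}$ and some trajectory starting at $q$ stays in $D$ for all positive times.
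\end{defn}

For a fixed control, the transition maps of \eqref{sys} are homeomorphisms of $M$. Hence a trajectory joining two points of a zone lies in that zone. In particular, every point of a zone is on a nonconstant closed trajectory contained in the zone, and every zone lies in a control set.

\begin{thm}\label{main}
Let $n\ge6$ and assume \eqref{corner}. There is a nonempty open set $\mU\subset\mS^2$ such that, for every $2\le r\le\infty$, all the systems in a residual subset of $\mU\cap\mS^r$ have infinitely many zones, no two of which lie in the same control set. In particular they have infinitely many control sets with nonempty interior.
\end{thm}

Replacing $X_0$ by $X_0+\sum\bar u_jX_j$ is a linear automorphism of $\mS^r$. So we assume from now on that $\bar u=0$.

\subsection{Construction of the open set}
We fix $\delta$ as in Sections 2 and 3, and set
\begin{gather*}
T=\{|p|_\infty\le3,\ |s|\le1,\ |y|_\infty\le6\tau\},\\
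R_i^+=\{|p|_\infty\le4,\ |s|\le2,\ |y_1-c_i|\le2,\ |y_2|\le4\}.
\end{gather*}
Choose smooth functions $\zeta_i$ supported in $\inte R_i^+$ and equal to $1$ near $R_i$. Let $\Lambda$ be the linear map $\Lambda(p;s;y)=(0;\,-y_1,s_2,\dots,s_{n-5};\,s_1,0)$. The following lemma is proved in Appendix \ref{append}.

\begin{lem}\label{global}
For all small $\kappa>0$ there is an orientation preserving smooth diffeomorphism $F$ of $E$ such that
\begin{itemize}
\item[(a)] $F=g_i+\kappa\Lambda$ on $R_i^+$, for $0\le i\le5$;
\item[(b)] $F(T)\subset\inte T$;
\item[(c)] $\dist(F(z),R)\ge3$ for all $z\in T\setminus R$.
\end{itemize}
\end{lem}

We fix $\kappa$ so small that the $C^2$ norms of $\kappa\zeta_i\Lambda$ are less than $\delta/2$. Consider the mapping torus
\[
\mN=(E\times\R)/\big((z,t+1)\sim(F(z),t)\big).
\]
An orientation preserving diffeomorphism of a Euclidean space is smoothly isotopic to the identity \cite[\S6]{Mi}. So $\mN$ is diffeomorphic to $E\times S^1\cong\R^{n-2}\times(\R^2\setminus\{0\})$, and we regard it as an open subset of a chart of $M$. We identify $E$ with the section $\{t=0\}$.

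Let $\alpha:[0,1]\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac34,1]$. Let $e_*=(1,0;0;0,\frac1{10})\in E$. The formula
\[
Y(z,t)=(1-\alpha(t))\,e_*+\alpha(t)\,DF(z)^{-1}e_*,\qquad 0\le t\le1,
\]
defines a smooth vector field on $\mN$ with zero $t$-component. For $\eta>0$ we choose a smooth system $\bar\bX$ on $M$ such that
\[
\bar X_0=\partial_t,\qquad \bar X_j=\eta\beta_jY\quad(1\le j\le m)
\]
on a fixed compact neighborhood of $(T\cup\bigcup_iR_i^+)\times[0,1]$. The set $\mU$ will be a small open neighborhood of $\bar\bX$ in $\mS^2$.

For $\bX\in\mU$ let $f$ be the first return map of $X_0$ to $E$. It is defined near $T\cup\bigcup_iR_i^+$, it depends continuously on $\bX$ in the $C^2$ topology, and it equals $F$ for $\bX=\bar\bX$. So, if $\mU$ is small, the maps
\[
f_i=g_i+\zeta_i\,(f-g_i)
\]
form a $\delta$-family, and $f_i=f$ near $R_i$. By the chains, segments and isolated words of $\bX$ we mean those of this family.

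\begin{lem}\label{flow}
If $\eta$ and then $\mU$ are chosen small enough, the following holds for every $\bX\in\mU$. Along any trajectory starting at $z_0\in T$ we have $\dot t\ge\frac12$, and its successive intersections $z_0,z_1,\dots$ with the section belong to $T$. Moreover:
\begin{itemize}
\item[(i)] if $z_k\notin R$, then $z_{k+1}\notin R$;
\item[(ii)] if $z_k\in R_i$, then the arc from $z_k$ to $z_{k+1}$ lies in $R_i^+\times[0,1]$, and $z_{k+1}-f_i(z_k)\in\mC_i$.
\end{itemize}
\end{lem}
\noindent{\bf Proof.}
If $\eta$ and $\mU$ are small, all the admissible velocities are close to $\partial_t$. Then the arc starting at $z_k\in T$ is close to $\{z_k\}\times[0,1]$, and $z_{k+1}$ is close to $F(z_k)$, uniformly in the control. By Lemma \ref{global} this proves everything except that $z_{k+1}-f(z_k)$ lies in the convex cone that defines $\mC_i$.

For $0\le t\le1$ let $\Pi(z,t)\in E$ be the point where the orbit of $X_0$ through $(z,t)$ reaches $\{t=1\}$, read in the coordinates of the section. The map $\Pi$ is constant along $X_0$ and is $C^1$-close to $(z,t)\mapsto F(z)$. At the two ends of the arc its values are $f(z_k)$ and $z_{k+1}$. Since $|u|\le\beta\cdot u$, its derivative along the arc is
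\begin{equation}\label{push}
\sum_ju_j\,D\Pi\,X_j=\eta\,(\beta\cdot u)\big[(1-\alpha(t))\,DF(z)e_*+\alpha(t)\,e_*+o(1)\big],
\end{equation}
where $o(1)\to0$ uniformly as $\mU$ shrinks with $\eta$ fixed. On $R_i^+$ we have $DF\,e_*=Dg_i\,e_*$, because $\Lambda e_*=0$, and
\[
Dg_i\,e_*=\big(\tfrac34\rho_i,0;0;0,\tfrac\tau{10}\big)\quad(i\le4),\qquad
Dg_5\,e_*=\big(-\tfrac\rho{10},0;0;0,1+\tfrac{y_2}5\big),\quad|y_2|\le4 .
\]
By the choice of $K$, these vectors and $e_*$ lie in a compact subset of the interior of the corresponding cone. As $\beta\cdot u\ge0$, the vector \eqref{push} lies in the cone, and so does its integral. \qed

\medskip
We fix such $\eta$ and $\mU$. By (i), a closed trajectory through a point of $R$ meets the section only in $R$. By (ii), its intersections form a periodic chain. The \emph{itinerary} of the closed trajectory is the word that is read in one turn.

\begin{lem}\label{realize}
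Let $\bX\in\mU$ be smooth. If $\tilde f=f+\zeta_5\phi$ with $\phi$ sufficiently $C^\infty$-small on $R_5^+$, then $\tilde f$ is the return map of a smooth system $\tilde\bX\in\mU$, and $\tilde\bX\to\bX$ in $\mS^\infty$ as $\phi\to0$.
\end{lem}
\noindent{\bf Proof.}
The map $G=f^{-1}\circ\tilde f$ is a diffeomorphism close to the identity and supported in $\inte R_5^+$. Use the flow box coordinates $(z,t')$, $0\le t'\le\frac12$, of $X_0$ over $R_5^+$. Replace $X_0$ there by the vector field whose integral curves are $t'\mapsto\big(z+\alpha(2t')(G(z)-z),\,t'\big)$. The new return map is $f\circ G=\tilde f$. \qed

\subsection{Creation of isolated zones}

\begin{prop}\label{perturb}
Let $\bX\in\mU$ be smooth, let $\mathcal V$ be a neighborhood of $\bX$ in $\mU\cap\mS^\infty$, and let $k\ge1$. There are a word $W=w5$ with $|W|\ge k$ and systems $\bX',\bX''\in\mathcal V$ such that
\begin{itemize}
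\item[(i)] $W$ is isolated for $\bX'$, and $X_0'$ has a periodic orbit with itinerary $W$;
\item[(ii)] no chain of $\bX''$ has itinerary $WW$.
\end{itemize}
\end{prop}
\noindent{\bf Proof.}
Take a segment for $w=0^\nu w'$ as in Proposition \ref{almost}, with $\eps$ small and $\nu$ large. By Remark \ref{large} we may assume \eqref{dissip}. For $\mu\in\{0,2^{3-N}\}$ consider the affine map
\[
\phi_\mu(z)=z_0^*+\mu\bv-f_5(z_N^*)-\big(Dh(y_N^*)(y-y_N^*)\big)\bv .
\]
Its coefficients tend to $0$ as $\eps\to0$ and $\nu\to\infty$. By Lemma \ref{realize}, $f+\zeta_5\phi_\mu$ is then the return map of a system in $\mathcal V$. The maps $f_0,\dots,f_4$ are unchanged, and hence so are the segment, its leaves and its covectors. Since $\ell_0(\bv)=1$, the new map $f_5$ satisfies \eqref{crit}. Theorem \ref{isol} gives (i) for $\mu=0$ and (ii) for $\mu=2^{3-N}$. \qed

\medskip
To turn the periodic orbit into a zone we use normal reachability \cite{Su}. Fix $u^1\in U\setminus\{0\}$ and let $V=X_0+\sum u_j^1X_j$. For $\theta\in\R^l$, let $\Psi_\theta$ be the map obtained by following alternately the flows of $X_0$ and $V$ for the times $\theta_1,\dots,\theta_l$. A \emph{normal loop} at $q\in R$ is a closed trajectory of this form such that
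\[
\theta_1,\dots,\theta_l>0,\qquad\Psi_\theta(q)=q,\qquad \operatorname{rank}\,\partial_\theta\Psi_\theta(q)=n .
\]
Differentiating the identity $\Psi_\theta(\Psi_\theta^{-1}(q))=q$ shows that $\partial_\theta\Psi_\theta^{-1}(q)$ has rank $n$ as well. So all the points near $q$ are equivalent to $q$, and $q$ belongs to a zone. By the implicit function theorem, every $C^1$-close system has a normal loop at $q$ with nearby times, and hence with the same itinerary.

\begin{lem}\label{normal}
The system $\bX'$ of Proposition \ref{perturb} can be approximated in $\mS^\infty$ by systems for which $W$ is isolated and is the itinerary of a normal loop.
\end{lem}
\noindent{\bf Proof.}
By Remark \ref{open}, $W$ remains isolated under small perturbations. We drop the primes. The periodic orbit $z_0^*,\dots,z_N^*$ of $f$ meets $R_5^+$ only at $z_N^*$. Lemma \ref{realize} with $\phi=\lambda(f-z_0^*)$ preserves this orbit and multiplies $Df^{N+1}(z_0^*)$ by $1+\lambda$. We may therefore assume that $1$ is not an eigenvalue of this matrix.

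Choose distinct points $q_1,\dots,q_n$, different from $z_0^*$, on the periodic orbit of $X_0$, and an index $j\ge1$ with $u_j^1\ne0$. After an arbitrarily small change of $X_j$ near these points, the vectors $V(q_1),\dots,V(q_n)$, transported forward to $z_0^*$ by the flow of $X_0$, form a basis. This change does not affect $X_0$.

Now modify the control $u=0$ by inserting $n$ arcs of $V$, each of duration $\lambda'\ge0$, at the times when the periodic orbit passes through $q_1,\dots,q_n$. Stop at the $(N+1)$-th return to the section. This defines a map near $z_0^*$ in $E$, depending smoothly on $\lambda'$ and equal to $f^{N+1}$ for $\lambda'=0$. For small $\lambda'>0$ it has a fixed point $q$ near $z_0^*$. At $\lambda'=0$ the derivatives of $\Psi_\theta(z_0^*)$ with respect to the durations of the inserted arcs are the vectors of the above basis. By continuity, the closed trajectory through $q$ is a normal loop with itinerary $W$. \qed

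\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Let $\mG_k$ be the set of systems in $\mU\cap\mS^r$ having a normal loop whose itinerary is an isolated word of length at least $k$. It is open, by Remark \ref{open} and the persistence of normal loops. It is dense, by Proposition \ref{perturb}, Lemma \ref{normal} and the density of $\mS^\infty$ in $\mS^r$. A system in the residual set $\bigcap_k\mG_k$ has normal loops with infinitely many different isolated itineraries.

Let $\Gamma,\Gamma'$ be two of these loops, with base points $q,q'$ and itineraries $W\ne W'$. It suffices to prove that $q'\notin\overline{\mO(q)}$. Otherwise $\mO(q)$ meets the zone of $q'$, so there is a trajectory from $q$ to $q'$. Follow $\Gamma$ once, then this trajectory, and then $\Gamma'$ forever. By Lemma \ref{flow}, all the intersections with the section lie in $R$ and form an infinite chain. Its itinerary begins with $W$, so it is $WWW\dots$. But it ends with $W'W'W'\dots$. In both $W$ and $W'$ the letter $5$ occurs only in the last place, so $W=W'$, a contradiction. \qed

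\subsection{Examples}

\begin{example}[One bounded input]
The interval $U=[-1,1]$ satisfies \eqref{corner} with $\bar u=-1$ and $\beta=1$. So Theorem \ref{main} applies to $\dot q=X_0(q)+uX_1(q)$, $|u|\le1$, and in the same way to any nontrivial compact range of a scalar control.
\end{example}

\begin{example}[Finite families of vector fields]
Let $U$ consist of $0$ and the standard basis of $\R^m$. Then \eqref{sys} describes switching among the $m+1\ge2$ arbitrary vector fields $X_0,X_0+X_1,\dots,X_0+X_m$, and \eqref{corner} holds with $\beta=(1,\dots,1)$. Since \eqref{corner} passes to the convex hull of $U$, the control sets that we found remain distinct for the relaxed system.
\end{example}

\begin{example}[Polytopes]
Every vertex of a polytope is a corner, so we can take $U=[-1,1]^m$. If $m\ge2n$, transversality shows that generically $X_1,\dots,X_m$ span the tangent space at every point. Thus infinitely many control sets coexist locally generically even among the systems whose sets of admissible velocities all have nonempty interior.
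\end{example}

\section{Instability of the transitivity zones}

We fix a Riemannian distance on $M$. A system $\bX\in\mS^r$ is \emph{structurally stable} if, for every $\eps>0$ and every $\bX'$ sufficiently close to $\bX$ in $\mS^r$, there is a homeomorphism $\chi$ of $M$, $\eps$-close to the identity, with $\chi(\mO_{\bX}(q))=\mO_{\bX'}(\chi(q))$ for all $q$; compare \cite{Da92,Da94}. Such a homeomorphism preserves zones, so the following requirement is weaker.

\begin{defn}[Stable zones]
A system $\bX\in\mS^r$ has \emph{stable zones} if, for every $\eps>0$ and every $\bX'$ sufficiently close to $\bX$ in $\mS^r$, some homeomorphism of $M$ that is $\eps$-close to the identity carries the family of zones of $\bX$ onto that of $\bX'$.
\end{defn}

\begin{thm}\label{unst}
Let $\mU$ be the open set of Theorem \ref{main} and let $2\le r\le\infty$. No system in $\mU\cap\mS^r$ has stable zones. In particular, structurally stable systems are not dense in $\mS^r$.
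\end{thm}

We first give itineraries a topological meaning. Let $H\subset\mN$ be the open set of points $(z,t)$, $0\le t\le1$, such that $t\notin[\frac15,\frac45]$ or $|y_1-c_i|<3$ for some $i$. Consider a bouquet of six copies of the circle $[0,1]/\{0,1\}$, labelled $0,\dots,5$. Let $\pi(z,t)$ be the point $\alpha(t)$ of the $i$-th circle if $|y_1-c_i|<3$, and the common point of the circles if there is no such $i$. The map $\pi$ is continuous on $H$. So each loop in $H$ has a \emph{class}, which is a conjugacy class in the free group on $0,\dots,5$ and is invariant under free homotopy in $H$.

By Lemma \ref{flow}, for any system in $\mU$, a closed trajectory through a point of $R$ lies in the compact set $H_0=\bigcup_iR_i^+\times[0,1]\subset H$. Its class is represented by its itinerary.

\begin{lem}\label{circle}
Let $\bX\in\mU$ have a normal loop $\Gamma$ at $q$ with isolated itinerary $W$, and let $D$ be the zone of $q$. Then $D\subset H_0$, and the class of every loop in $D$ is represented by a power of $W$.
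\end{lem}
\noindent{\bf Proof.}
Every point of $D$ is on a closed trajectory through $q$, so $D\subset H_0$. Let $W_1$ be the itinerary of any closed trajectory based at $q$. Following $\Gamma$ once and then this trajectory forever, we get $WW_1W_1\dots=WWW\dots$. Hence $W_1$ is a power of $W$.

For $q'\in D$ let $\vartheta(q')\in\R/|W|\Z$ be the total increase of $t$ along a trajectory from $q$ to $q'$. Two such trajectories can be closed by a common return path, so $\vartheta$ is well defined. It is also continuous. Indeed, let $\theta$ be the times of $\Gamma$, and let $\Xi$ be the transition homeomorphism of a control steering $q$ to $q'$. By the rank condition, every point near $q'$ has the form $\Xi(\Psi_{\theta'}(q))$ with $\theta'$ near $\theta$. It is thus reached by a trajectory along which the increase of $t$ is close to $\vartheta(q')$ modulo $|W|$.

Write $W=i_0\dots i_N$. If $\vartheta(q')=k+t$ with $0\le k\le N$ and $0\le t<1$, then $\pi(q')$ is the point $\alpha(t)$ of the circle $i_k$. So $\pi|_D$ is the composition of $\vartheta$ with a loop in the bouquet that represents $W$. This proves the lemma. \qed

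\medskip
\noindent{\bf Proof of Theorem \ref{unst}.}
A point $z\in R_i$ of a periodic chain has a predecessor and a successor in $R$. By \eqref{model} it satisfies
\[
|p|_\infty\le2.8,\qquad|s|\le\tfrac12,\qquad|y_1-c_i|\le0.6,\qquad|y_2|\le2.6 .
\]
Thus it is at a uniformly positive distance from $\partial R$. Near $R$ all the admissible velocities are close to $\partial_t$. We can therefore choose $\eps>0$ such that, for all systems in $\mU$, a closed trajectory passing within $2\eps$ of such a point meets $R$. We also take $\eps$ so small that a loop which is $2\eps$-close to a loop in $H_0$ is freely homotopic to it in $H$.

Suppose that $\bX\in\mU\cap\mS^r$ has stable zones. We approximate it by a smooth system and apply Proposition \ref{perturb} and Lemma \ref{normal}. This gives two systems $\bX',\bX''$, as close to $\bX$ as we wish, and a word $W$ with the following properties. The system $\bX'$ has a normal loop at some $q\in R$ with isolated itinerary $W$, whereas no chain of $\bX''$ has itinerary $WW$. By assumption there is a homeomorphism $\chi$, $2\eps$-close to the identity, that maps the zone $D$ of $q$ for $\bX'$ onto a zone of $\bX''$.

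Let $\Gamma''\subset\chi(D)$ be a nonconstant closed trajectory of $\bX''$ through $\chi(q)$. It meets $R$, so it lies in $H_0$ and has a nonempty itinerary $W''$. The loop $\chi^{-1}(\Gamma'')$ lies in $D$ and is freely homotopic to $\Gamma''$ in $H$. By Lemma \ref{circle}, $W''$ is conjugate in the free group to $W^j$ for some $j\in\Z$. Since $W$ and $W''$ contain no inverse letters, $j\ge1$ and $W''$ is a cyclic permutation of $W^j$. Three turns around $\Gamma''$ then contain a chain of $\bX''$ with itinerary $WW$, which is a contradiction. \qed

\subsection{Appendix: Extension of the model to a diffeomorphism}\label{append}
Here we prove Lemma \ref{global}. Let $I_i=[c_i-3,c_i+3]$. We choose smooth functions $\varphi_1,\dots,\varphi_4:\R\to\R$ as follows.
\begin{itemize}
\item $\varphi_1(t)=\sigma_i(t-c_i)$ on $I_i$, $|\varphi_1|\le4\sigma$ everywhere, and $|\varphi_1(t)|\ge\sigma$ if $|t-c_i|\ge1$ for all $i$. This is possible because the signs of the $\sigma_i$ alternate.
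\item $0\le\varphi_2\le1$, with $\varphi_2=1$ on $I_5$ and $\varphi_2=0$ on $I_0\cup\dots\cup I_4$.
\item $\varphi_3$ is an increasing diffeomorphism, $\varphi_3(t)=\tau t$ for $|t|\le5$, and $|\varphi_3(\pm6\tau)|<6\tau$.
\item $\varphi_4(t)=t^2$ for $|t|\le5$, and $25\le\varphi_4(t)\le30$ for $|t|\ge5$.
\end{itemize}
For $y_1\in I_i$ define a map $P_{y_1}:\R^3\to\R^3$ by
\[
P_{y_1}(p,y_2)=\begin{cases}\big(\rho_iAp+a_i,\ \varphi_3(y_2)\big),& i\le4,\\[2pt]
\big(-\rho y_2,\ \rho p_2,\ p_1+\hat y_1^2+\varphi_4(y_2)\big),& i=5 .\end{cases}
\]
These are orientation preserving diffeomorphisms, and they map $T'=[-3,3]^2\times[-6\tau,6\tau]$ into its interior. They are smoothly isotopic to each other, so they extend to a smooth family of diffeomorphisms $P_{y_1}$, $y_1\in\R$. The inclusion $P_{y_1}(T')\subset\inte T'$ holds on a neighborhood of $\bigcup_iI_i$. We multiply $P_{y_1}$ by a smooth function of $y_1$ with values in $(0,1]$, equal to $1$ on $\bigcup_iI_i$ and sufficiently small outside that neighborhood. Then the inclusion holds for all $|y_1|\le6\tau$.

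We define $F(p;s;y)=(p';s';y')$ by
\[
(p',y_2')=P_{y_1}(p,y_2),\qquad s'=\kappa(-y_1,s_2,\dots,s_{n-5}),\qquad y_1'=\varphi_1(y_1)+\varphi_2(y_1)p_2+\kappa s_1 .
\]
From the image one recovers smoothly first $y_1,s_2,\dots,s_{n-5}$, then $(p,y_2)$, and finally $s_1$. So $F$ is a diffeomorphism of $E$. Its Jacobian is $\kappa^{n-4}\det DP_{y_1}>0$. Property (a) holds by construction, and so does (b) for small $\kappa$.

Finally let $z\in T\setminus R$. If $|y_1-c_i|>1$ for all $i$, then $|y_1'|\ge\sigma-4$. Otherwise $|y_1-c_i|\le1$ for some $i$ and $|y_2|>3$, and then $|y_2'|\ge6$. Since $|y_1|\le51$ and $|y_2|\le3$ on $R$, this proves (c). \qed

\end{document}
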